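# Unconditional well-posedness of the non-cutoff Enskog equation for hard potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friesen, Rüdiger and Sundar proved uniqueness for the non-cutoff Enskog equation among solutions with an exponential velocity moment and a spatial moment. We remove both assumptions for a class of kernels that contains all three-dimensional inverse-power hard potentials. Every probability measure with a finite first velocity moment is the initial value of exactly one global weak solution, and the dependence on the data is Lipschitz. We also remove these assumptions for soft potentials. For kernels of faster growth we prove well-posedness under an explicit polynomial moment.

## 1. Setting and results

### 1.1 The equation

Let $d\ge3$. For $z=(x,v)$ and $z_*=(y,u)$ in $\mathbb R^{2d}$ write
$$|z|=|x|+|v|,\qquad V=\langle v\rangle=(1+|v|^2)^{1/2},\qquad U=\langle u\rangle,\qquad v-u=r\mathbf e,$$
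where $r\ge0$ and $|\mathbf e|=1$. Put $m_j(\mu)=\langle V^j,\mu\rangle$. For $\theta\in(0,\pi]$ and a unit vector $\omega\perp\mathbf e$, let $c=\cos(\theta/2)$, $s=\sin(\theta/2)$ and
$$v'=u+rc\,(c\mathbf e+s\omega),\qquad u'=u+rs\,(s\mathbf e-c\omega).\tag{1}$$

The kernel $(\beta,Q,\sigma)$ satisfies the following assumptions throughout.

* $\beta:\mathbb R^d\to[0,1]$ is even, Lipschitz and supported in $\{|x|\le R_0\}$.
* $Q$ is a measure on $(0,\pi]$ with $\int\theta\,Q(d\theta)<\infty$. We exclude the degenerate case $Q((0,\pi))=0$.
* $\sigma\ge0$ is locally Lipschitz on $(0,\infty)$, and $\sigma+r|\sigma'|\le C\bar\sigma$ for some $\gamma\in(-d,2]$. Here $\bar\sigma(r)=\langle r\rangle^\gamma$ if $\gamma\ge0$, and $\bar\sigma(r)=r^\gamma$ if $\gamma<0$. We set $\sigma(0)=0$.

These include the kernels of [1]. Let $d\Theta=Q(d\theta)\,d\omega$, where $d\omega$ is the uniform probability measure, and let $\lambda=\beta(x-y)\sigma(r)$. Define
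$$D\psi(z,z_*)=\int[\psi(x,v')+\psi(y,u')-\psi(x,v)-\psi(y,u)]\,d\Theta,$$
$$\mathcal C(\psi;\mu)=\frac12\iint\lambda\,D\psi\,d\mu\,d\mu,\qquad \Omega(r)=\int\min(1,sr)\,Q(d\theta).$$
The function $\lambda D\psi$ is symmetric in $(z,z_*)$. The function $\Omega$ is nondecreasing and subadditive, $\Omega(r)\le\Omega(1)r$, and $\Omega(r)=o(r)$ as $r\to\infty$.

A **weak solution** on $[0,T]$ is a measurable family of probability measures $\mu_t$ such that
$$\int_0^T\Big(m_1(\mu_t)+\iint\lambda\,\Omega(r)\,d\mu_t\,d\mu_t\Big)dt<\infty\tag{2}$$
and, for all $\psi\in C_b^1$ and $t\le T$,
$$\langle\psi,\mu_t\rangle=\langle\psi,\mu_0\rangle+\int_0^t\big[\langle v\cdot\nabla_x\psi,\mu_\tau\rangle+\mathcal C(\psi;\mu_\tau)\big]d\tau.\tag{3}$$
Condition (2) serves only to make the integrals in (3) converge. The solutions considered in [1, 2] satisfy it.

### 1.2 Previous results

The best uniqueness theorem I know for these kernels is that of Friesen, Rüdiger and Sundar [1]. For $\gamma\in[0,2]$ it assumes that both solutions satisfy, for some $b>0$,
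$$\sup_{t\le T}\big\langle e^{b|v|^{1+\gamma}}+|x|^{1+b},\mu_t\big\rangle<\infty.\tag{4}$$
It gives a log-Lipschitz inequality for the Wasserstein distance $W_1$, hence Hölder dependence on the data with exponent $e^{-Kt}$. For $\gamma\in(-1,0)$ it assumes (4) and a bound on $\sup_u\int|v-u|^\gamma d\mu_t$. For $\gamma\le-1$, bounded energy replaces the exponential moment.

Existence was proved in [2] under a velocity moment of order at least $8/(2-\gamma)$ for $0<\gamma<2$, and under a Gaussian moment for $\gamma=2$.

For cutoff kernels see [3, 4]. Later non-cutoff work treats existence of H-solutions [5], existence of densities [6], and conditional uniqueness for the Landau analogue [7]. For the spatially homogeneous equation with $\gamma\le1$, Heydecker [9] replaced the exponential moment of Fournier and Mouhot [8] by a sufficiently high polynomial moment.

### 1.3 New results

Let $\|\psi\|_{BL}=\max(\|\psi\|_\infty,\operatorname{Lip}\psi)$ and $d_{BL}(\mu,\tilde\mu)=\sup_{\|\psi\|_{BL}\le1}\langle\psi,\mu-\tilde\mu\rangle$. For two weak solutions write
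$$\rho_t=\tfrac12(\mu_t+\tilde\mu_t),\qquad \Delta_t=d_{BL}(\mu_t,\tilde\mu_t).$$
Set $\Lambda=0$ if $\gamma\ge0$. If $\gamma<0$, set
$$\Lambda(\rho)=\sup_{x,v}\int_{|x-y|<1,\ |v-u|<1}|v-u|^\gamma\,\rho(dy,du).$$
Constants $C$ depend only on the kernel and on fixed exponents.

**Theorem 1.** *Assume*
$$r^\gamma\,\Omega(r)=o(r)\quad\text{as }r\to\infty.\tag{D}$$

*(a) Any two weak solutions on $[0,T]$ with $\int_0^T\Lambda(\rho_t)\,dt<\infty$ satisfy*
$$\sup_{t\le T}\Delta_t\le K\exp\Big(C\int_0^T\Lambda(\rho_t)\,dt\Big)\,\Delta_0 .$$
*Here $K$ depends only on the kernel, $T$ and an upper bound for $\int_0^Tm_1(\rho_t)\,dt$.*

*(b) Let $\gamma\ge0$. Every probability measure $\mu_0$ with $m_1(\mu_0)<\infty$ is the initial value of exactly one global weak solution. This solution satisfies $m_1(\mu_t)\le5m_1(\mu_0)+Ct$. If $m_2(\mu_0)<\infty$, it conserves momentum and energy.*

Condition (D) holds for every admissible $Q$ when $\gamma\le0$. Next suppose that
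$$Q([\theta,\pi])\le C\theta^{-\nu}\quad\text{for some }\nu\in(0,1).\tag{5}$$
Then $\Omega(r)\le Cr^\nu$, so (D) holds if $\gamma+\nu<1$. For an inverse-power force of exponent $\ell>3$ in dimension three,
$$\gamma=\frac{\ell-5}{\ell-1},\qquad\nu=\frac2{\ell-1},\qquad\gamma+\nu=\frac{\ell-3}{\ell-1}<1.$$
So Theorem 1 covers every inverse-power law treated in [1]. For $\ell\ge5$, uniqueness holds among all weak solutions, including those of infinite energy.

The next two theorems do not assume (D).

**Theorem 2.** *Let $\gamma\in[0,2]$, assume (5), and put*
$$p=\max(2,\gamma+\nu)+\frac{\gamma+\nu}{1-\nu}.$$
*If $m_p(\mu_0)<\infty$, there is exactly one global weak solution with $m_p(\mu_t)\in L^1_{\rm loc}([0,\infty))$. It conserves momentum and energy, and $m_p(\mu_t)\le e^{Cm_2(\mu_0)t}m_p(\mu_0)$.*

*Two such solutions satisfy $\sup_{t\le T}\Delta_t\le K\Delta_0^\vartheta$. Here $\vartheta=\vartheta(\gamma,\nu)>0$, and $K$ depends only on the kernel, $T$ and a bound for $m_p(\rho_0)$.*

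The proof gives a Lipschitz estimate in a weighted distance; see (18).

**Theorem 3.** *Let $\gamma\in[0,2]$, with no further assumption on $Q$. Suppose that $\sup_{t\le T}\langle e^{b|v|^{1+\gamma}},\rho_t\rangle\le B$ for some $b>0$. Then for every $\varepsilon\in(0,1)$,*
$$\sup_{t\le T}\Delta_t\le K\Delta_0^{1-\varepsilon},$$
*where $K$ depends only on the kernel, $T,b,B$ and $\varepsilon$.*

Section 7 converts these estimates to $W_1$. Together they contain the uniqueness and continuous-dependence statements of [1], with no spatial moment. Two limitations of [1] remain. We assume $\int\theta\,dQ<\infty$, and for $\gamma<0$ the result is conditional on $\Lambda$, although the condition is now local in space.

**Method.** We linearise around $\rho_t$ and solve a backward equation for test functions, as Norris [10] did for homogeneous hard spheres. Collisions are compared by Tanaka's rotation [11].

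The main new ingredient is a bounded weight, built from the mass that a freely moving particle will meet in the future. Its transport derivative absorbs the unbounded collision terms. The gain of one power of velocity along free trajectories is classical for the cutoff Enskog equation [12, 13].

Theorem 2 uses absorption by a Povzner term instead, an idea used in [9]. The first-moment bound uses a functional of interaction Morawetz type [14].

## 2. Preliminaries

**Lemma 4.** *(a) We have $|v'-v|=|u'-u|=sr$ and*
$$V'^2=c^2V^2+s^2U^2+\zeta,\qquad U'^2=s^2V^2+c^2U^2-\zeta,\qquad|\zeta|\le2csVU.$$
*In particular $V'\le cV+sU$ and $U'\le sV+cU$.*

*(b) Given $u,v,\tilde v$, write $\tilde v-u=\tilde r\tilde{\mathbf e}$. There is a rotation $O$ with $O\mathbf e=\tilde{\mathbf e}$ such that the collisions $(v,u,\theta,\omega)$ and $(\tilde v,u,\theta,O\omega)$ satisfy*
$$|v'-\tilde v'|\le c|v-\tilde v|,\qquad|u'-\tilde u'|\le s|v-\tilde v|.$$

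*Proof.* (a) Expanding (1) gives the identities with $\zeta=2csr\,\omega\cdot u$. Since $\omega\perp v-u$, we have $r|\omega\cdot u|\le|(v-u)\wedge u|\le|v||u|$.

(b) Let $O$ rotate $\mathbf e$ to $\tilde{\mathbf e}$ in a plane containing both, and fix the orthogonal complement of that plane. Every unit vector $\mathbf n$ satisfies $\mathbf n\cdot O\mathbf n\ge\mathbf e\cdot\tilde{\mathbf e}$. Hence $|r\mathbf n-\tilde rO\mathbf n|\le|v-\tilde v|$. Apply this to the two unit vectors in (1). ∎

For bounded Lipschitz $\psi$, the integrand of $D\psi$ is at most $4\|\psi\|_{BL}\min(1,sr)$ in absolute value. By (2), dominated convergence therefore allows us to cut off and mollify test functions.

In particular, (3) extends to $\psi\in C_b^1([0,T]\times\mathbb R^{2d})$, with $\partial_\tau+v\cdot\nabla_x$ in place of $v\cdot\nabla_x$. One first treats finite sums of products of a function of time and a function of $z$, and then approximates.

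Let $S_t\varphi(x,v)=\varphi(x+tv,v)$. Take $\psi_\tau=S_{t-\tau}\varphi$ with $\varphi\in C_c^\infty$ and approximate again. For every bounded Lipschitz $\varphi$ this gives
$$\langle\varphi,\mu_t\rangle=\langle S_t\varphi,\mu_0\rangle+\int_0^t\mathcal C(S_{t-\tau}\varphi;\mu_\tau)\,d\tau.\tag{6}$$

**Truncation.** Let $\chi(r)=\min(1,(2-r)_+)$, and fix $n_0$ with $Q([1/n_0,\pi))>0$. For $n\ge n_0$ and $R\ge1$ put
$$\sigma_\sharp(r)=\sigma(r)\chi(r/R)(1-\chi(nr)),\qquad Q_\sharp=Q|_{[1/n,\pi]}.$$
Define $\lambda_\sharp,\Theta_\sharp,D_\sharp,\mathcal C_\sharp$ accordingly. The function $\sigma_\sharp$ is bounded and Lipschitz. It satisfies $\sigma_\sharp+r|\sigma_\sharp'|\le C\bar\sigma$ uniformly in $n$ and $R$. Constants $C$ never depend on $n$ or $R$.

From now on a tilde on a function of $(z,z_*)$ means evaluation at $(\tilde z,z_*)$. Write $\delta=|z-\tilde z|$ and $\bar r=\max(r,\tilde r)$. Then
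$$|\lambda_\sharp-\tilde\lambda_\sharp|\le C\big(\bar\sigma(r)+\bar\sigma(\tilde r)\big)\Big(\delta+\frac{|r-\tilde r|}{\bar r}\Big).\tag{7}$$
To see this, use the bound on $\sigma_\sharp'$ if $r/\tilde r\in[1/2,2]$, and the bound on $\sigma_\sharp$ otherwise. If $\bar r=0$, the left side vanishes.

## 3. The dual problem

Fix two weak solutions and a truncation. Put
$$L_t\psi(z)=\int\lambda_\sharp D_\sharp\psi(z,z_*)\,\rho_t(dz_*),\qquad N=\|\sigma_\sharp\|_\infty|Q_\sharp|,$$
where $|Q_\sharp|$ is the total mass. By symmetry of $\lambda_\sharp D_\sharp\psi$,
$$\mathcal C_\sharp(\psi;\mu_t)-\mathcal C_\sharp(\psi;\tilde\mu_t)=\langle L_t\psi,\mu_t-\tilde\mu_t\rangle.\tag{8}$$
By Lemma 4(b), $L_t$ is bounded for $\|\cdot\|_{BL}$, uniformly in $t$. Its norm depends on the truncation.

Fix $\alpha\in(0,1]$. For functions $w_0,w_1\ge0$, let $\mathcal K(w_0,w_1)$ be the set of bounded Lipschitz $\psi$ such that, for all $z,\tilde z$,
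$$|\psi(z)|\le w_0(z),\qquad|\psi(z)-\psi(\tilde z)|\le\big(w_1(z)+w_1(\tilde z)\big)\delta^\alpha.$$

**Lemma 5.** *Let $w_0,w_1$ be continuous, $\psi\in\mathcal K(w_0,w_1)$ and $f=(N+L_t)\psi$. Define*
$$A=\int\big[w_0(x,v')-w_0(z)+|\psi(y,u')-\psi(y,u)|\big]d\Theta_\sharp,$$
$$P=\int\big[w_1(x,v')-w_1(z)+s^\alpha w_1(y,u')\big]d\Theta_\sharp,$$
$$J=|\lambda_\sharp-\tilde\lambda_\sharp|\,\big(|D_\sharp\psi(z,z_*)|+|D_\sharp\psi(\tilde z,z_*)|\big).$$
*Then, with integrals taken in $z_*$,*
$$|f(z)|\le Nw_0(z)+\int\lambda_\sharp A\,d\rho_t,\tag{9}$$
$$|f(z)-f(\tilde z)|\le\delta^\alpha\Big[N\big(w_1(z)+w_1(\tilde z)\big)+\int(\lambda_\sharp P_++\tilde\lambda_\sharp\tilde P_+)\,d\rho_t\Big]+\int J\,d\rho_t.\tag{10}$$

*Proof.* In $f(z)$, the coefficient of $\psi(z)$ is $N-|Q_\sharp|\int\lambda_\sharp d\rho_t\ge0$. The triangle inequality gives (9).

For (10), split both rates into their common part $\lambda_\wedge=\min(\lambda_\sharp,\tilde\lambda_\sharp)$ and a remainder. The remainders contribute at most $\int J\,d\rho_t$. With the collisions coupled by Lemma 4(b), the rest of $f(z)-f(\tilde z)$ equals
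$$\Big(N-|Q_\sharp|\int\lambda_\wedge d\rho_t\Big)\big(\psi(z)-\psi(\tilde z)\big)+\iint\lambda_\wedge\big[\psi(x,v')-\psi(\tilde x,\tilde v')+\psi(y,u')-\psi(y,\tilde u')\big]d\Theta_\sharp\,d\rho_t.$$
The first coefficient is nonnegative. The three pairs of points are at distance at most $\delta$, $\delta$ and $s\delta$. Applying the Hölder bound to each pair gives (10). ∎

**Proposition 6.** *Let $W_0,W_1\ge0$ be continuous functions of $v$. Let $G_t(z)\ge0$ be measurable and locally bounded, and put*
$$w_{i,t}=W_i+\int_t^TS_{\tau-t}G_\tau\,d\tau.$$
*Suppose that, for some $0\le\kappa\in L^1(0,T)$ and almost every $t$,*
$$(N+L_t)\,\mathcal K(w_{0,t},w_{1,t})\subset\mathcal K\big((N+\kappa_t)w_{0,t}+G_t,\ (N+\kappa_t)w_{1,t}+G_t\big).\tag{11}$$
*Let $E=\exp\int_0^T(1+\kappa_t)\,dt$, $t_1\le T$ and $\varphi\in\mathcal K(W_0,W_1)$. Then there are $\psi_t\in E\,\mathcal K(w_{0,t},w_{1,t})$, $0\le t\le t_1$, such that*
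$$\langle\varphi,\mu_{t_1}-\tilde\mu_{t_1}\rangle=\langle\psi_0,\mu_0-\tilde\mu_0\rangle+\mathcal R(\mu)-\mathcal R(\tilde\mu),\tag{12}$$
*where $\mathcal R(\mu)=\int_0^{t_1}(\mathcal C-\mathcal C_\sharp)(\psi_t;\mu_t)\,dt$.*

*Proof.* Consider the Volterra equation
$$\psi_t=e^{-N(t_1-t)}S_{t_1-t}\varphi+\int_t^{t_1}e^{-N(\tau-t)}S_{\tau-t}(N+L_\tau)\psi_\tau\,d\tau,\tag{13}$$
with the integral taken pointwise. Its Picard iterates, started from $0$, converge in $\|\cdot\|_{BL}$ uniformly in $t$. Put $E_t=\exp\int_t^{t_1}(1+\kappa)$. We check that the iteration preserves the property that $\psi_t\in E_t\mathcal K(w_{0,t},w_{1,t})$ for all $t$.

Fix $t,z,\tilde z$ and let $z_\tau=(x+(\tau-t)v,v)$. Then $|z_\tau-\tilde z_\tau|^\alpha\le e^{\tau-t}\delta^\alpha$. Set
$$\bar w(\tau)=w_{1,\tau}(z_\tau)+w_{1,\tau}(\tilde z_\tau),\qquad F(\tau)=e^{(1-N)(\tau-t)}E_\tau.$$
Then $\bar w'=-G_\tau(z_\tau)-G_\tau(\tilde z_\tau)$ and $F'=-(N+\kappa)F$. By (11), the values of the right side of (13) at $z$ and $\tilde z$ differ by at most
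$$\delta^\alpha\Big[F(t_1)\bar w(t_1)+\int_t^{t_1}F\big((N+\kappa)\bar w-\bar w'\big)d\tau\Big]=\delta^\alpha E_t\,\bar w(t).$$
The same calculation with $\bar w(\tau)=w_{0,\tau}(z_\tau)$ gives the pointwise bound. So the limit $\psi_t$ belongs to $E\,\mathcal K(w_{0,t},w_{1,t})$.

Differentiating (13) along straight lines shows that
$$\psi_t=S_{t_1-t}\varphi+\int_t^{t_1}S_{\tau-t}L_\tau\psi_\tau\,d\tau.$$
Apply (6) to $\varphi$ at time $t_1$. Apply it also to $L_\tau\psi_\tau$ at time $\tau$, and integrate in $\tau$. Adding and using Fubini's theorem gives
$$\langle\varphi,\mu_{t_1}\rangle+\int_0^{t_1}\langle L_t\psi_t,\mu_t\rangle\,dt=\langle\psi_0,\mu_0\rangle+\int_0^{t_1}\mathcal C(\psi_t;\mu_t)\,dt.$$
Subtract the same identity for $\tilde\mu$ and use (8). ∎

## 4. Proofs of Theorems 1(a) and 3

In this section $\alpha=1$ and $W_0=W_1=1$. Put
$$\Phi(r)=\bar\sigma(r)(1+\Omega(r)),\qquad g_t(z)=\int_{|x-y|\le R_0+1,\ r\le2R+1}\Phi(r)\,\rho_t(dz_*).$$

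**Lemma 7.** *There is $C_1$, depending only on the kernel, such that for every 1-Lipschitz $w:\mathbb R^{2d}\to[1,2]$,*
$$(N+L_t)\,\mathcal K(w,w)\subset\mathcal K(Nw+C_1g_t,\ Nw+C_1g_t).$$

*Proof.* A function $\psi\in\mathcal K(w,w)$ has increments at most $4\min(1,\delta)$, and $w$ has increments at most $\min(1,\delta)$. Hence
$$A\le5\Omega(r),\qquad P\le\Omega(r)+2\Omega(1),\qquad|D_\sharp\psi|\le8\Omega(r).$$
Now (9) gives the required pointwise bound. That bound implies the increment bound when $\delta\ge1$.

Let $\delta<1$. In (10), it remains to estimate $J$. Since $|r-\tilde r|\le\delta<1$, the properties of $\Omega$ give
$$(1+1/\bar r)\,\Omega(\bar r)\le\Omega(\min(r,\tilde r))+2\Omega(1).$$
So (7) yields $J\le C\delta(\Phi(r)+\Phi(\tilde r))$. Moreover, $J=0$ unless $|x-y|,|\tilde x-y|\le R_0+1$ and $r,\tilde r\le2R+1$. Thus $\int J\,d\rho_t\le C\delta(g_t(z)+g_t(\tilde z))$. ∎

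The growth rate $g_t$ need not be bounded uniformly in $R$. The next lemma compensates for this: a fast particle cannot stay near the mass of the gas for long.

**Lemma 8.** *Let $B\ge2+2\int_0^Tm_1(\rho_t)\,dt$, and define*
$$\eta_t(x)=\int e^{-|x-y|}\rho_t(dy,du),\qquad H_t(x,v)=V\int_t^T\eta_\tau\big(x+(\tau-t)v\big)\,d\tau.$$
*Then $0\le H_t\le B$ and $\operatorname{Lip}H_t\le(1+T)B$.*

*Proof.* Fix $t$, $x$ and $v\ne0$. Let $\mathbf n=v/|v|$ and $\Xi(\xi)=\int_0^\xi e^{-|\xi'|}d\xi'$, so that $|\Xi|\le1$. Test both equations with
$$(\tau,y,u)\longmapsto\Xi(\xi),\qquad\xi=\mathbf n\cdot(x+(\tau-t)v-y).$$
This function does not depend on $u$, so the collision terms vanish. Therefore
$$\int_t^T\!\!\int e^{-|\xi|}\,(|v|-\mathbf n\cdot u)\,\rho_\tau(dy,du)\,d\tau\le2.$$
Since $|\xi|\le|x+(\tau-t)v-y|$, it follows that
$$|v|\int_t^T\eta_\tau\big(x+(\tau-t)v\big)\,d\tau\le2+\int_0^Tm_1(\rho_\tau)\,d\tau.$$
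This is trivial for $v=0$. As $V\le1+|v|$ and $\eta\le1\le m_1$, we obtain $H_t\le B$.

Next, $V\le e^{|v-\tilde v|}\tilde V$ and $\eta_\tau(x)\le e^{|x-\tilde x|}\eta_\tau(\tilde x)$. Hence $H_t(\tilde z)\ge e^{-(1+T)\delta}H_t(z)$, and so $H_t(z)-H_t(\tilde z)\le B(1+T)\delta$. ∎

**Proof of Theorem 1(a).** Let $\varepsilon=1/((1+T)B)$ and $G_t(z)=\varepsilon V\eta_t(x)$. Both weights in Proposition 6 equal $w_t=1+\varepsilon H_t$. By Lemma 8, $w_t$ is 1-Lipschitz with values in $[1,2]$.

Condition (D) gives $\Phi(r)=o(r)$. So there is $K_\varepsilon$ such that
$$C_1\Phi(r)\le\varepsilon e^{-R_0-1}r+K_\varepsilon+Cr^\gamma\mathbf 1_{\{r<1\}},$$
where the last term is omitted if $\gamma\ge0$. We have $r\le V+U$, and $e^{-R_0-1}\le e^{-|x-y|}$ on the domain defining $g_t$. Covering a ball of radius $R_0+1$ by finitely many unit balls, we obtain
$$C_1g_t\le G_t+\kappa_t,\qquad\kappa_t=\varepsilon m_1(\rho_t)+K_\varepsilon+C\Lambda(\rho_t).$$
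Lemma 7 now gives (11), with $\kappa$ independent of the truncation.

Apply Proposition 6 to any $\varphi$ with $\|\varphi\|_{BL}\le1$. Then $\|\psi_t\|_{BL}\le4E$, and
$$|\mathcal R(\mu)|\le CE\int_0^T\!\!\iint\lambda\int\min(1,sr)\,\mathbf 1_{\{\theta<1/n\ \text{or}\ r\notin[2/n,R]\}}\,Q(d\theta)\,d\mu_t\,d\mu_t\,dt.\tag{14}$$
By (2) and dominated convergence, this tends to $0$ as $R=n\to\infty$. The same holds for $\tilde\mu$. Thus (12) gives $\Delta_{t_1}\le4E\Delta_0$, which is the claim. ∎

**Proof of Theorem 3.** Take $G=0$ and $w=1$. Lemma 7 gives (11) with the constant
$$\kappa=C_1\Phi(2R+1)=o(R^{1+\gamma}).$$
Let $n\to\infty$ in (12) and (14), with $R$ fixed. Only the region $r>R$ remains in (14), and there $\max(|v|,|u|)>R/2$. The exponential moment therefore gives, with $b'=2^{-2-\gamma}b$,
$$\Delta_t\le K'e^{T\kappa}\big(\Delta_0+e^{-b'R^{1+\gamma}}\big)\le K''e^{\varepsilon b'R^{1+\gamma}}\big(\Delta_0+e^{-b'R^{1+\gamma}}\big)$$
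for all $R\ge1$. If $\Delta_0=0$, let $R\to\infty$. If $0<\Delta_0\le e^{-b'}$, choose $R$ so that $e^{-b'R^{1+\gamma}}=\Delta_0$. Otherwise use $\Delta_t\le2$. ∎

## 5. The stability estimate of Theorem 2

Put
$$q=\max(2,\gamma+\nu),\qquad k=\frac{\gamma+\nu}{1-\nu},\qquad\alpha=1-\frac\gamma k,\qquad a=q+k\alpha.$$
Since $k=\gamma+\nu+k\nu$, we have
$$\nu<\alpha\le1,\qquad p=q+k=a+\gamma,\qquad a=q+k\nu+\nu>2.$$
Assumption (5) implies
$$\int\min(1,s\xi)^\alpha\,Q(d\theta)\le C\min(\xi^\nu,\xi^\alpha),\qquad\xi\ge0.\tag{15}$$
Indeed, the left side equals $\int_0^1Q(s\xi>h^{1/\alpha})\,dh\le C\xi^\nu\int_0^1h^{-\nu/\alpha}dh$. Taking $\xi=1$ gives $\int s^\alpha dQ<\infty$, which gives the other bound.

We verify (11) with
$$W_0=V^q,\qquad W_1=V^a,\qquad G=0,\qquad\kappa_t=Cm_p(\rho_t).$$
Let $\psi\in\mathcal K(V^q,V^a)$.

**Step 1: Povzner bounds.** For $j>2$ and $U\le V$, Lemma 4(a) gives
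$$V'^j\le c^jV^j+CsV^{j-1}U,\qquad U'^j\le s^jV^j+U^j+CsV^{j-1}U.\tag{16}$$
Since $n\ge n_0$, we have $\int(1-c^j-s^j)\,dQ_\sharp\ge\epsilon_j>0$ uniformly in $n$. By Young's inequality,
$$D_\sharp(V^j)\le-\epsilon_jV^j+CV^{j-1}U\le CV^{j-2}U^2.$$
Using symmetry and $\lambda_\sharp\le C\max(V,U)^2$, we obtain for all $v,u$
$$\lambda_\sharp D_\sharp(V^j)\le C(V^jU^2+V^2U^j).\tag{17}$$
This also holds for $j=2$, where the left side vanishes.

If $U\le V$, (16) likewise gives $P\le-\epsilon_aV^a+CV^{a-1}U\le CV^{a-2}U^2$. If $U\ge V$, the integrand of $P$ is at most $Cs^\alpha U^a$, so $\lambda_\sharp P_+\le CU^{a+\gamma}$. In both cases
$$\lambda_\sharp P_+\le CV^aU^p.$$

**Step 2: the pointwise bound.** Write $A=D_\sharp(V^q)+\int Y\,d\Theta_\sharp$, where
$$Y=U^q-U'^q+|\psi(y,u')-\psi(y,u)|.$$
We always have $Y\le2U^q$. If $srU^k\le1$, then $U'\le2U$ and $Y\le CU^a(sr)^\alpha$. Hence $Y\le CU^q\min(1,srU^k)^\alpha$. By (15) and (17),
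$$\lambda_\sharp A\le CV^qU^q+C(VU)^{\gamma+\nu}U^{q+k\nu}\le CV^qU^p.$$
So (9) gives $|(N+L_t)\psi|\le(N+Cm_p(\rho_t))V^q$.

**Step 3: the increment bound.** If $\delta^\alpha(V^a+\tilde V^a)\ge V^q+\tilde V^q$, the increment bound follows from Step 2. Otherwise $\delta\min(V,\tilde V)^k<1$. Then $\delta<1$, $\tilde V/V\in[1/2,2]$ and $\delta V^k\le2^k$.

Put $M=V+U$, so that $r\le M$. The integrand of $D_\sharp\psi$ is bounded in absolute value by $4M^q\min(1,srM^k)^\alpha$. By (15),
$$|D_\sharp\psi|\le C\min(M^{q+k\nu}r^\nu,\ M^ar^\alpha)\le CM^a\min(1,r^\alpha).$$
The same bound holds at $\tilde z$, with $\tilde r$ in place of $r$. We combine it with (7).

* If $\bar r\le1$, then $(\delta+|r-\tilde r|/\bar r)\,\bar r^\alpha\le2\delta^\alpha$. So $J\le C\delta^\alpha M^a\le C\delta^\alpha V^aU^p$.
* If $\bar r\ge1$, then $J\le C\delta M^p\le C(\delta V^k)V^qU^p$. Since $\delta V^k\le C(\delta V^k)^\alpha$, again $J\le C\delta^\alpha V^aU^p$.

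Together with Step 1 and (10), this proves (11).

**Conclusion.** Assume $\int_0^Tm_p(\rho_t)\,dt<\infty$. The integrand of the remainder in (12) is dominated by $CE\lambda M^q\min(1,srM^k)^\alpha$, whose $Q$-integral is at most $CEM^p$. So the remainder tends to $0$ as $R=n\to\infty$. With $d_*(\mu,\tilde\mu)=\sup_{\psi\in\mathcal K(V^q,V^a)}\langle\psi,\mu-\tilde\mu\rangle$, we obtain
$$\Delta_t\le d_*(\mu_t,\tilde\mu_t)\le\exp\Big(C\int_0^Tm_p(\rho_\tau)\,d\tau\Big)\,d_*(\mu_0,\tilde\mu_0).\tag{18}$$
This proves uniqueness.

Let $\vartheta=\min(\alpha,k/(p+k))$. Every $\psi\in\mathcal K(V^q,V^a)$ satisfies
$$|\psi(z)-\psi(\tilde z)|\le2\max(V,\tilde V)^{q+k\vartheta}\min(1,\delta)^\vartheta.$$
By Kantorovich duality, some coupling $\pi$ of $\mu_0$ and $\tilde\mu_0$ has $\int\min(1,\delta)\,d\pi\le\Delta_0$. Since $(q+k\vartheta)/(1-\vartheta)\le p$, Hölder's inequality gives
$$d_*(\mu_0,\tilde\mu_0)\le Cm_p(\rho_0)\,\Delta_0^\vartheta.$$
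With (18) and the moment bound proved below, this is the estimate of Theorem 2.

## 6. Existence

Let $\gamma\ge0$ and take $R=n$. For large $n$, let $\mu_0^n$ be $\mu_0$ conditioned on $\{|z|\le n\}$. The truncated equation has a bounded collision rate. The usual Picard iteration of its mild form in total variation therefore gives a global probability-valued solution $\mu_t^n$.

Velocity jumps have size at most $2n$, so all velocity moments of $\mu^n_t$ are locally bounded in time. Hence test functions of polynomial growth in $v$ are allowed, and $\mu^n$ conserves momentum and energy.

**Bounds for Theorem 2.** By (17), $\frac d{dt}m_p(\mu_t^n)\le Cm_2(\mu_0^n)\,m_p(\mu_t^n)$. This gives the stated moment bound for $\mu^n$.

**Bounds for Theorem 1(b).** Condition (D) forces $\gamma<1$. Let $X(x)=x/\langle x\rangle$, so that $|X|\le1$ and $\nabla X\ge\langle x\rangle^{-3}\mathrm{Id}$. Put $\bar X_t(x)=\int X(x-y)\,\mu_t^n(dy,du)$ and
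$$I(t)=\iint(v-u)\cdot X(x-y)\,d\mu_t^n\,d\mu_t^n=2\langle v\cdot\bar X_t,\mu_t^n\rangle.$$
We have $\partial_t\bar X_t(x)=-\int\nabla X(x-y)u\,d\mu_t^n$. Differentiating $I$ and symmetrising gives
$$I'=\iint(v-u)\cdot\nabla X(x-y)(v-u)\,d\mu_t^n\,d\mu_t^n+2\,\mathcal C_\sharp(v\cdot\bar X_t;\mu_t^n).$$
Both $\psi=V$ and $\psi=v\cdot\bar X_t$ are 1-Lipschitz in $v$, so $|D_\sharp\psi|\le2\Omega(1)r$ for each. Thus $Z=3m_1(\mu_t^n)-I$ satisfies
$$Z'\le\iint_{|x-y|\le R_0}\big[C\langle r\rangle^{1+\gamma}-\langle R_0\rangle^{-3}r^2\big]\,d\mu_t^n\,d\mu_t^n\le C.$$
Since $m_1\le Z\le5m_1$, we get $m_1(\mu_t^n)\le5m_1(\mu_0^n)+Ct$.

Suppose in addition that $m_2(\mu_0)<\infty$. By the de la Vallée-Poussin lemma there is a convex $\phi\in C^1([0,\infty))$ such that $\phi(0)=0$, $\phi'$ is nonnegative, concave and unbounded, and $\langle\phi(V^2),\mu_0\rangle<\infty$. Concavity of $\phi'$ gives $\xi\phi'(2\xi)\le4\phi(\xi)$. For $U\le V$, Lemma 4(a) and convexity give
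$$\phi(V'^2)+\phi(U'^2)-\phi(V^2)-\phi(U^2)\le4sVU\phi'(2V^2).$$
In this region $\lambda_\sharp\le CV$, so $\lambda_\sharp D_\sharp(\phi(V^2))\le CU\phi(V^2)$. By symmetry,
$$\frac d{dt}\langle\phi(V^2),\mu_t^n\rangle\le Cm_1(\mu_t^n)\,\langle\phi(V^2),\mu_t^n\rangle.$$
Hence $V^2$ is uniformly integrable under the measures $\mu_t^n$, locally uniformly in time.

**Passage to the limit.** Testing with a smooth cutoff in $x$ gives, for $h>0$,
$$\mu_t^n(|x|>2h)\le\mu_0^n(|x|>h)+\frac Ch\int_0^tm_1(\mu_\tau^n)\,d\tau.$$
So the measures $\mu_t^n$, $t\le T$, are tight.

For $\psi\in C_c^1$ we have $|\lambda_\sharp D_\sharp\psi|\le C\|\psi\|_{BL}\Phi(r)$. Now $\Phi(r)=o(r)$ in Theorem 1, and $\Phi(r)=o(r^p)$ in Theorem 2. In both cases $\Phi(r)$ is uniformly integrable under $\mu_t^n\otimes\mu_t^n$. In particular, the functions $t\mapsto\langle\psi,\mu_t^n\rangle$ are equi-Lipschitz on $[0,T]$. A subsequence of $\mu_t^n$ therefore converges weakly, for every $t\ge0$, to a weakly continuous family $\mu_t$.

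The functions $\lambda_\sharp D_\sharp\psi$ are continuous and converge locally uniformly to $\lambda D\psi$. Uniform integrability lets us pass to the limit in (3) for $\psi\in C_c^1$. The moment bounds pass to the limit by Fatou's lemma. They imply (2), so (3) extends to $C_b^1$ by a cutoff.

When $m_2(\mu_0)<\infty$, uniform integrability of $V^2$ preserves both conservation laws. Together with Sections 4 and 5, this completes the proofs of Theorems 1 and 2. ∎

## 7. Estimates in the Wasserstein distance

**Proposition 9.** *Let two weak solutions satisfy $\sup_{t\le T}m_j(\rho_t)\le B$ for some $j>1$. Then for $t\le T$,*
$$W_1(\mu_t,\tilde\mu_t)\le W_1(\mu_0,\tilde\mu_0)+K\Big(\sup_{\tau\le T}\Delta_\tau\Big)^{1-1/j},$$
*where $K$ depends only on $d,j,T$ and $B$.*

*Proof.* It suffices to test with bounded 1-Lipschitz $\psi$. Let $\psi_1(x)$ be a mollification of $\psi(x,0)$ at scale $1$; it is 1-Lipschitz. Collisions do not act on $\psi_1$, so
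$$\langle\psi,\mu_t-\tilde\mu_t\rangle=\langle\psi_1,\mu_0-\tilde\mu_0\rangle+\langle\psi-\psi_1,\mu_t-\tilde\mu_t\rangle+\int_0^t\langle v\cdot\nabla\psi_1,\mu_\tau-\tilde\mu_\tau\rangle\,d\tau.$$
Both $F=\psi-\psi_1$ and $F=v\cdot\nabla\psi_1$ satisfy $|F|+|\nabla F|\le CV$. Splitting $F$ with the cutoff $\chi(V/h)$, $h\ge1$, gives
$$|\langle F,\mu_\tau-\tilde\mu_\tau\rangle|\le C(h\Delta_\tau+Bh^{1-j}).$$
Optimise in $h$. ∎

We have $d_{BL}\le W_1$, and the shifted distance $W_1^t$ of [1] agrees with $W_1$ up to a factor $1+t$. So Proposition 9 and Theorems 1 and 3 recover the continuous dependence proved in [1]. For $\gamma\in[0,2]$ under (4), they give Hölder dependence in $W_1$ with every exponent below $1$ on every finite time interval, in place of the exponent $e^{-Kt}$.
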